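# On tractable query evaluation with inequalities: there is no dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tractable classes of conjunctive queries of bounded arity are known exactly. A class is either fixed-parameter tractable or W[1]-hard, and a computable width measure tells the two cases apart. Similar characterizations hold for unions of conjunctive queries and for several fragments of SPARQL. None of them covers FILTER expressions, not even filters that only require two variables to differ.

We show that no such characterization exists. Unless FPT = W[1], there is a decidable class of conjunctive queries with inequalities, over one binary relation, whose evaluation problem is neither fixed-parameter tractable nor W[1]-hard. Under the same assumption, such classes have infinitely many different complexities, and no computable width measure describes the tractable ones. The results extend to conjunctive queries with negated atoms, to well-designed SPARQL with filters, and to detecting a subgraph from a given finite set of patterns.

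The main tool is a sum-product theorem for databases that only locally resemble a field.

## 1 Introduction

Next to joining two relations, testing whether two values differ is among the most basic operations of a query language. SPARQL provides it through FILTER. A basic graph pattern with such a filter is a *conjunctive query with inequalities*.

Without filters, the limits of tractability are well understood. Grohe [12] showed that evaluating a decidable class of Boolean conjunctive queries of bounded arity is in FPT if the cores have bounded treewidth, and is W[1]-hard otherwise. This theorem gives both a *dichotomy* and a *computable criterion*. Chen [4] extended it to unions of conjunctive queries. For SPARQL, Mengel and Skritek [16] characterized the tractable classes of pattern trees without projection and of simple well-designed pattern trees with projection. Romero [18] did so for well-designed patterns with UNION.

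Much less is known about inequalities. Papadimitriou and Yannakakis [17] proved that acyclic queries remain in FPT when inequalities are added. Koutris, Milo, Roy and Suciu [13] gave further algorithms and asked for a dichotomy in terms of the query and its inequalities. If all variables must be distinct, one obtains the embedding problem, which is W[1]-hard for bicliques [15] and for grids and walls [6]. Mengel and Skritek name FILTER as the most prominent feature outside their framework and expect a characterization to be very hard to obtain. Chen and Mengel [5] noted the lack of a classification for any fragment of first-order logic extending the existential positive one. For *counting* the matches of a graph pattern with inequalities, a dichotomy is known [19].

We show that for the decision problem there is neither a dichotomy nor a computable criterion, unless FPT = W[1].

Earlier results in the style of Ladner's theorem [14] do not apply here. In classical complexity, one gets intermediate problems by thinning out a class of queries [2, 7]. This does not stop a parameterized reduction, which may use a much larger query. Roth and Wellnitz [20] obtain intermediate parameterized homomorphism problems, but they restrict the databases as well. Our databases are unrestricted. We therefore need a single monotone query whose hardness can be switched on or off, by an arbitrary computation, once the database is large enough.

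The construction adapts several known ideas. Section 3 follows the sum-product arguments of Bourgain, Katz and Tao [3] and of [21, Chapter 2], including Ruzsa covering and the quotient set $(B-B)/(B-B)$. It also uses dependent random choice [11]. The difference is that we have no ambient field and must construct one. Section 5 uses a rank argument of Blokhuis and Moorhouse [1]. That finite fields with an automorphism can code subsets of their fixed field appears in work of Zou [22]. The final diagonalization is in the manner of Downey and Fellows [9].

**Results and organisation.** Section 2 fixes notation. The remaining sections contain the following results.

- *Dense local tables come from finite fields.* Suppose that a partial operation table on $m$ elements has $m^{3-\varepsilon}$ rows and that each of its constant-size parts embeds into a field. In Section 3 we show that the table defines an entire finite field.
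- *Queries that are hard only on prescribed fields.* In Section 4 we build queries that express the clique problem if certain finite fields exist in all size ranges, and that are easy if these fields have bounded size.
- *No dichotomy and no computable criterion.* In Section 5 we let a program control which fields exist. This gives intermediate classes (Theorem 13). It also gives, for every computable width measure, either a W[1]-hard class of bounded width or a tractable class of unbounded width (Theorem 14).

Section 6 draws the consequences for SPARQL and for subgraph detection.

## 2 Preliminaries

**Queries.** Databases are finite relational structures, and all queries are Boolean. A *conjunctive query* (CQ) is an existentially quantified conjunction of atoms. A $\mathrm{CQ}^{\neq}$ may also contain inequalities $x\ne y$. A $\mathrm{CQ}^{\neg}$ may contain negated atoms, but no inequalities. A *match* is a satisfying assignment to the variables. In the queries of our main theorems, every variable occurs in a positive atom.

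The *treewidth* of a query is that of the graph joining variables that occur together in an atom, a negated atom or an inequality. Over a fixed schema, queries of bounded treewidth can be evaluated in polynomial time. A query written with $w$ variable names, where names may be requantified, has treewidth less than $w$ [8].

**Parameterized complexity.** We follow [10]. A problem is in FPT if it can be decided in time $f(k)|x|^{O(1)}$, where $k$ is the parameter of the input $x$ and $f$ is computable. An *FPT-Turing reduction* runs within such a bound and asks only oracle questions with parameter at most $f(k)$. The problem p-Clique, parameterized by the size of the clique, is W[1]-complete. For a decidable class $\mathcal Q$ of queries we study the following problem.

> **p-Eval($\mathcal Q$)**
> INPUT: A query $q\in\mathcal Q$ and a database $\mathbf D$.
> PARAMETER: $|q|$.
> QUESTION: Does $\mathbf D\models q$ hold?

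For all classes considered here, this problem lies in W[1].

**Fields.** Fix $r=12$. A *$\sigma$-field* is a field $F$ with a field endomorphism $\sigma$ and $r$ distinguished constants. A *marked field* is a finite $\sigma$-field together with a subset $S\subseteq F$. A *labelled field* is a $\sigma$-field with maps $\lambda_1,\dots,\lambda_7\colon F\to F$ such that $x\mapsto(\lambda_1x,\dots,\lambda_7x)$ is injective. In a labelled field, $S$ denotes the union of the images of the $\lambda_j$.

The *basic formulas* are
$$x=y,\quad x\ne y,\quad x+y=z,\quad xy=z,\quad \sigma x=y,\quad x=c,\quad S(x),$$
where $c$ is $0$, $1$ or a distinguished constant. A *test* is a sentence built from basic formulas with $\wedge$, $\vee$ and $\exists$. Its *width* is the number of its variable names. A marked field is *$\varphi$-free* if the test $\varphi$ is false in it.

## 3 The Completion Problem

A query can detect forbidden configurations, but it cannot demand that an operation stored in the database be total. In this section we show that density can replace totality.

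Let $G$ be the set of unary terms consisting of $1$, $x$, $\sigma x$, $\lambda_1x,\dots,\lambda_7x$ and the distinguished constants. The *binary terms* are $x$ and the products $g(x)y$ with $g\in G$. Let $t_1,\dots,t_\ell$ list first $x,y,z$ and then $f(x,y)$ and $f(x,y)+z$ for every binary term $f$.

**Definition 1 (Tables).** A *table* is a finite set $U$ with a set $R\subseteq U^\ell$ of *rows*. A *realization* of $V\subseteq U$ is an injective map $\iota$ from $V$ into a labelled field such that
$$\iota(u_i)=t_i(\iota(u_1),\iota(u_2),\iota(u_3))$$
for all $i$ and all rows $(u_1,\dots,u_\ell)$ with entries in $V$. The table is *$\kappa$-local* if every set of at most $\kappa$ elements has a realization.

We use the elements of $U$ as variables. A set $V$ *forces* a statement if it contains the variables of the statement and the statement holds under every realization of $V$. Supersets of $V$ then force it too.

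A *fraction* is a tuple $\alpha\in U^4$ with $\alpha_3\neq\alpha_4$. Its value
$$|\alpha|=\frac{\alpha_1-\alpha_2}{\alpha_3-\alpha_4}$$
is defined under every realization of its entries.

**Theorem 2.** *There are constants $\kappa$, $m_0$ and $\varepsilon>0$ with the following property. For every $\kappa$-local table with $m\ge m_0$ elements and at least $m^{3-\varepsilon}$ rows, there is a marked field $(F,S)$ with $|F|\ge\sqrt m$ and $|S|^{28}\ge|F|$. Moreover, the elements of $F$ can be represented by fractions so that every basic formula true of elements of $F$ is forced, for the values of their representatives, by a set of at most $\kappa$ elements.*

We prove the theorem through five lemmas. Let $h$ be an integer, and put $\varepsilon=1/h^2$ and $L=m^{1/h}$. We assume that $m$ is large, and in particular that $L\geq 2$.

For terms $s,s'$ over $U$, write $s\approx s'$ if $s=s'$ is forced by a set of size $O(1)$. All terms below have bounded size. The constants hidden in $\approx$ and $O(1)$ are uniform within each family of terms and do not depend on $h$, $\kappa$ or the table. Only finitely many such constants occur. We choose $\kappa$ larger than all of them, then $h$, and finally $m_0$.

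We use two rules throughout.

1. Any equation that follows in labelled fields from $O(1)$ relations $\approx$ is again such a relation. Indeed, it is forced by the union of the forcing sets and its own variables.
2. If $u\approx u'$ for $u,u'\in U$, then $u=u'$. Indeed, the forcing set has a realization, which is injective.

In particular, a row is determined by its first three entries.

A set $\Delta$ of terms *covers* a family of terms if every member of the family is $\approx$ to a member of $\Delta$. A family is *small* if it is covered by $mL^{O(1)}$ terms. A subset of $U$ is *large* if it has at least $m/(4L)$ elements.

**Lemma 3.** *Let $(s_j)_{j\in J}$ be a finite family of terms. Suppose that every member of a family $Y$ is $\approx s_j$ for at least $M>0$ indices $j$. Then $Y$ is covered by at most $|J|/M$ of its members.*

*Proof.* Take a maximal subfamily of $Y$ whose index sets are pairwise disjoint. It has at most $|J|/M$ members, and every member of $Y$ shares an index with one of them. ∎

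We first pass to a subset in which all differences are under control.

**Lemma 4.** *There are large sets $B\subseteq A\subseteq U$ with the following properties.*

1. *The differences $a-a'$ with $a,a'\in A$ are covered by a set $\Delta$ of at most $mL^4$ terms.*
2. *For each $b\in B$ there is a large $A_b\subseteq A$ such that, for all $y\in A_b$ and $g\in G$, the term $g(b)y$ is $\approx$ to an element of $A$.*

*Proof.* For $p=(x,y)\in U^2$, let $N(p)$ be the set of $z$ such that some row starts with $(x,y,z)$. Choose $z_1,\dots,z_h\in U$ independently and uniformly. Let $P_0$ consist of the pairs $p$ for which $N(p)$ contains all $z_i$. By convexity,
$$\mathbb E|P_0|\ge m^2m^{-\varepsilon h}=m^2/L.$$

Call $(p,p')$ *bad* if $|N(p)\cap N(p')|<m/L^4$, where $p=p'$ is allowed. The expected number of bad pairs in $P_0$ is at most $m^4L^{-4h}=1$. Deleting one member of each bad pair gives, for some choice of the $z_i$, a set $P$ without bad pairs and with $|P|\ge m^2/(2L)$.

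Let $A$ consist of the entries at the positions of binary terms in the rows that start with a pair from $P$. Since $x$ and $1\cdot y$ are binary terms, $P\subseteq A^2$. Put $A_b=\{y\mid (b,y)\in P\}$, and let $B$ be the set of $b$ for which $A_b$ is large. The other $b$ account for at most $m^2/(4L)$ pairs of $P$, so $B$ is large. Property 2 holds by the definition of $A$.

For property 1, let $a\approx f(p)$ and $a'\approx f'(p')$ with binary terms $f,f'$ and $p,p'\in P$. Each $z\in N(p)\cap N(p')$ yields elements $u\approx a+z$ and $u'\approx a'+z$ of $U$. Different $z$ yield different $u$. Hence $a-a'\approx u-u'$ for at least $m/L^4$ pairs $(u,u')\in U^2$, and Lemma 3 applies. ∎

Fix $\delta\colon A^2\to\Delta$ with $a-a'\approx\delta(a,a')$. By rule 2, $\delta$ is injective in either argument when the other is fixed. Put $M=m/(64L^6)$.

**Lemma 5.** *For every large $A'\subseteq A$ there is $X\subseteq A$ with $|X|\le 12L^5$ and the following property. For each $a\in A$ there is $x\in X$ such that $a-x\approx b-b'$ for at least $M$ pairs $(b,b')\in A'\times A'$.*

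*Proof.* Let $\rho=1/(4L^5)$. Each set $\Delta_a=\delta(a,A')$ has size $|A'|\ge\rho|\Delta|$. Choose a maximal $X\subseteq A$ such that $|\Delta_x\cap\Delta_{x'}|<\rho|A'|/4$ for all distinct $x,x'\in X$.

Let $j=\lceil2/\rho\rceil\le3/\rho$. If $X$ had $j$ distinct elements, their sets would have a union of size at least
$$j|A'|(1-j\rho/8)\ge \frac{5}{4}\cdot\frac{|A'|}{\rho}>|\Delta|.$$
Thus $|X|<j\le12L^5$.

By maximality, each $a\in A$ has an $x\in X$ with $|\Delta_a\cap\Delta_x|\ge\rho|A'|/4\ge M$. Each common element $\delta(a,b)=\delta(x,b')$ gives a different pair with $a-x\approx b-b'$. ∎

**Lemma 6.** *For every fixed $n$, the family of sums $\pm a_1\pm\dots\pm a_n$ with $a_i\in A$ is small.*

*Proof.* Call a term *popular* if it is $\approx b-b'$ for at least $M$ pairs $(b,b')\in A^2$. By Lemma 5 with $A'=A$, each $\pm a_i$ is the sum of a popular term and one of $L^{O(1)}$ fixed terms. So it suffices to treat sums $s_1+\dots+s_n$ of popular terms.

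There are at least $M^n$ ways to choose pairs with $s_i\approx b_i-b_i'$. For each choice,
$$s_1+\dots+s_n\approx\sum_{i=1}^n\delta(b_i,b'_{i+1}),$$
with indices modulo $n$. The tuple of summands on the right, together with $b_1$, determines the choice. Indeed, $b_i$ and $\delta(b_i,b'_{i+1})$ determine $b'_{i+1}$, which determines $b_{i+1}$ by rule 2.

So at least $M^n/m$ tuples of $\Delta^n$ occur. Lemma 3 gives a cover of size at most $m|\Delta|^n/M^n\le m(64L^{10})^n$. ∎

The next lemma reduces any bounded expression to a single fraction. This allows the operations to be iterated indefinitely.

**Lemma 7.** *Let $\xi$ and $\eta$ be integer polynomials of bounded size in the terms $g(b)$, where $g\in G$ and $b\in B$. Suppose that $\eta$ is nonzero under every realization. Then $\xi/\eta\approx|\gamma|$ for some fraction $\gamma\in B^4$.*

*Proof.* Call a family *tame* if there is a set $X$ of $L^{O(1)}$ terms such that each member is $\approx$ to a term of $X$ plus a signed sum of $O(1)$ elements of $A$. Sums and differences of tame families are tame. By Lemma 6, tame families are small.

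Fix $g\in G$ and $b\in B$, and apply Lemma 5 to $A_b$. Every $a\in A$ satisfies $a\approx x+y-y'$ with $x\in X$ and $y,y'\in A_b$. Multiplying by $g(b)$ and using Lemma 4(2) shows that $g(b)A$ is tame. By distributivity, multiplication by $g(b)$ preserves tameness. By induction, so does multiplication by $\xi$ or by $\eta$.

Hence the family $(\xi b-\eta b')_{b,b'\in B}$ is covered by $mL^C$ terms, where $C$ does not depend on $h$. For $h\ge C+7$ we have $|B|^2\ge m^2/(16L^2)>mL^C$. So there are distinct pairs $(b_3,b_1)$ and $(b_4,b_2)$ in $B^2$ with
$$\xi(b_3-b_4)\approx\eta(b_1-b_2).$$
If $b_3=b_4$, then $b_1\approx b_2$, and the pairs are equal. Thus $\gamma=(b_1,b_2,b_3,b_4)$ is the required fraction. ∎

*Proof of Theorem 2.* Let $Q$ be the set of fractions in $B^4$. Lemma 7 applies to the expressions
$$|\alpha|+|\beta|,\quad|\alpha|-|\beta|,\quad|\alpha||\beta|,\quad\sigma|\alpha|,\quad 0,\quad 1,\quad c,\quad\lambda_jb,$$
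for $\alpha,\beta\in Q$, distinguished constants $c$, and $b\in B$. For each expression fix a fraction whose value is $\approx$ to it, and call this relation a *defining equation*. In this way $Q$ is equipped with total operations and constants. Write $\alpha\sim\beta$ if the first two entries of the fraction chosen for $|\alpha|-|\beta|$ are equal.

Consider any list of at most 20 defining equations and 20 further fractions. Let $V$ be the union of the forcing sets of these equations and of the equations for $|\alpha|-|\beta|$, where $\alpha,\beta$ range over all fractions involved. Then $|V|=O(1)$, so $|V|\le\kappa$ and $V$ has a realization. Moreover:

> $(*)$ Every realization of $V$ satisfies the listed equations, and it gives two of the fractions involved the same value exactly if they are related by $\sim$.

Each of the following properties concerns only such a list, so it transfers to $Q$ from the field of a realization:

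- $\sim$ is an equivalence relation compatible with the operations;
- $F=Q/{\sim}$ is a commutative ring with $0\ne1$ and without zero divisors;
- $\sigma$ is an endomorphism of $F$.

Since $F$ is finite, it is a $\sigma$-field. For fixed $b_0\ne b_1$ in $B$, the fractions $(b,b_0,b_1,b_0)$ with $b\in B$ are pairwise inequivalent. Hence $\sqrt m\le|B|\le|F|\le|B|^4$.

Let $S$ consist of the classes of the fractions chosen for the terms $\lambda_jb$. By $(*)$, different $b\in B$ give different tuples in $S^7$. Thus $|S|^{28}\ge|B|^4\ge|F|$.

Finally, choose a representative in each class. A basic formula that is true in $(F,S)$ follows from at most one defining equation and one instance of $\sim$ or $\not\sim$. By $(*)$ it is forced by at most $\kappa$ elements. ∎

## 4 Queries with Constraints

We now turn Theorem 2 into a statement about query evaluation. It is convenient to restrict the databases at first. We remove this restriction at the end of the section.

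**Definition 8 (Constrained queries).** A *constrained query* consists of a CQ $q_0$ and a list $v_1,\dots,v_n$ of *constraints*. Each constraint is a satisfiable $\mathrm{CQ}^{\ne}$ with at least one inequality. A database is *legal* if it satisfies no $v_i$.

**Lemma 9.** *From a test $\varphi$ of width $w$ and an integer $k\ge2$ one can compute a constrained query over a fixed schema, with constraints of treewidth at most $4w+\kappa$, such that the following holds.*

1. *Suppose that every $\varphi$-free marked field with $|S|^{28}\ge|F|$ has at most $N$ elements. Then, given $N$, the query $q_0$ can be evaluated on legal databases in time $f(k,N)|\mathbf D|^{c}$. Here $f$ is computable and $c$ is an absolute constant.*
2. *Given a $\varphi$-free marked field with $|S|^7\ge|F|$ and a graph $H$ with at most $|F|$ vertices, one can compute in time $|F|^{O(1)}$ a legal database that satisfies $q_0$ if and only if $H$ has a $k$-clique.*

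*Proof.* The schema consists of the row relation $R$ and a binary relation $E$.

*The constraints.* For every table with at most $\kappa$ elements that has no realization, take the query that lists its rows and declares its elements pairwise different. These queries are all false exactly on the $\kappa$-local tables. Each contains an inequality, since a one-element table is realized by mapping its element to $0$.

Next let $\beta$ be a basic formula. Consider the property that given quadruples are fractions and that some set of at most $\kappa$ elements forces $\beta$ for their values. Adding rows preserves forcing. So this property is a finite disjunction of conjunctive formulas with equalities and inequalities, one for each forcing table and each placement of the fractions in it. All these finite lists are independent of $\varphi$ and $k$ and can be built into the algorithm.

Obtain $\hat\varphi$ from $\varphi$ by replacing each variable by four variables and each basic formula by its disjunction. Move the disjunctions to the front. Every disjunct uses at most $4w+\kappa$ variable names. Eliminate equalities by identifying variables, which does not increase treewidth, and discard the unsatisfiable disjuncts. The remaining disjuncts are the further constraints. Each mentions a fraction and thus contains an inequality.

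*The query $q_0$.* Let $\gamma=1-\varepsilon/3$ and choose $e$ with $\gamma^e\le1/k$. Start with $X_0=\{x_1,\dots,x_k\}$ and the atoms $E(x_i,x_j)$ for $i<j$. For $i=0,\dots,e-1$ and every $(x,y,z)\in X_i^3$, add an atom $R(x,y,z,u_4,\dots,u_\ell)$ with fresh variables $u_4,\dots,u_\ell$. Let $X_{i+1}$ consist of $X_i$ and these fresh variables.

*Proof of 2.* Choose an injection $F\to S^7$ as labelling. Let $R$ contain the rows of all triples in $F^3$, and let $E$ be the edge relation of a copy of $H$ inside $F$. The identity realizes every subset, so the table is $\kappa$-local. If $\hat\varphi$ held, the values of the fractions would witness $\varphi$ in $(F,S)$. So the database is legal. Every assignment to $X_0$ extends to the $R$-atoms, so $q_0$ holds exactly if $H$ has a $k$-clique.

*Proof of 1.* Let $\mathbf D$ be legal with universe $U$. Call $W\subseteq U$ *final* if $|W|<(N+m_0)^2$.

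Suppose that $W$ is not final, and let $m=|W|$. Then fewer than $m^{3-\varepsilon}$ rows have all their entries in $W$. Otherwise Theorem 2 gives a marked field with $|F|>N$ and $|S|^{28}\ge|F|$. This field satisfies $\varphi$. The representing fractions then witness $\hat\varphi$ in $\mathbf D$, a contradiction.

Let $T$ be the set of triples that start a row inside $W$, so that $|T|<m^{3\gamma}$. Put
$$W_{xy}=\{z\mid(x,y,z)\in T\},\qquad W_x=\{y\mid |W_{xy}|>m^\gamma\},\qquad W_*=\{x\mid|W_x|>m^\gamma\}.$$
Then $|W_*|\le m^\gamma$. The *children* of $W$ are those of these sets that have size at most $m^\gamma$. There are at most $3m^2$ children.

Every $Y\subseteq W$ with $Y^3\subseteq T$ lies in a child. To see this, note that $Y\subseteq W_{xy}$ for all $x,y\in Y$. If none of these sets is a child, then $Y\subseteq W_x$ for all $x\in Y$. If none of those is a child either, then $Y\subseteq W_*$.

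Starting from $U$, compute children recursively, stopping at final sets and at depth $e$. Sets at depth $i$ have size at most $|U|^{\gamma^i}$. So the number of sets at any depth is at most
$$3^e|U|^{2(1+\gamma+\gamma^2+\cdots)}=3^e|U|^{6/\varepsilon}.$$

Let $\mu$ be a match of $q_0$. If $\mu(X_{i+1})\subseteq W$ and $W$ is not final, then $\mu(X_i)^3\subseteq T$, so $\mu(X_i)$ lies in a child of $W$. By induction, $\mu(X_0)$ lies in a leaf. Each leaf contains at most $|U|+(N+m_0)^{2k}$ tuples of length $k$, and we try them all. A row is determined by its first three entries, so the values on $X_0$ determine all other values. Each attempt therefore takes time polynomial in $|q_0|+|\mathbf D|$. ∎

To remove the constraints, we build one query that behaves like $q_0\vee v_1\vee\dots\vee v_n$. Some care is needed because the algorithm must work on all databases, including those that do not encode the disjunction as intended.

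**Lemma 10.** *Fix a schema and a bound on the treewidth of the constraints. From every constrained query one can compute a $\mathrm{CQ}^{\ne}$ $q$ over one binary relation such that, given the constrained query, the following tasks take polynomial time:*

1. *evaluating $q$ on any database, using an oracle that evaluates $q_0$ on legal databases;*
2. *computing from a legal database $\mathbf D$ a simple graph that satisfies $q$ if and only if $\mathbf D\models q_0$.*

*The same holds with a $\mathrm{CQ}^{\neg}$ over a fixed schema, where 2 produces a database over that schema.*

*Proof.* *Step 1: a single query.* Give each relation an additional first argument, and add relations $\mathit{Dom}$, $\mathit{Start}$, $\mathit{Step}$ and $\mathit{Fin}$. In a database over the new schema, the *world* of an element $e$ is the structure on $\{x\mid\mathit{Dom}(e,x)\}$ given by the tuples with first argument $e$.

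For a query $v$, let $v[g]$ be a copy of $v$ with fresh variables, with $g$ added to every atom, and with $\mathit{Dom}(g,x)$ for each variable $x$ of the copy. It states that the world of $g$ satisfies $v$. Let $\mathit{loop}$ be the query with one variable $x$ and the atom $P(x,\dots,x)$ for each original relation $P$. It implies $q_0$.

With $z_0=a$, let $q$ be the existential closure of the conjunction of

- (Q1) $q_0[g]$, $\mathit{Step}(a,g,b)$, $\mathit{Fin}(z_n,g)$;
- (Q2) $\mathit{Step}(z_{i-1},g_i,z_i)$ and $v_i[g_i]$ for $1\le i\le n$;
- (Q3) $\mathit{Start}(a)$, $\mathit{Step}(a,u,a)$, $\mathit{Step}(b,u,b)$, $v_1[u],\dots,v_n[u]$, $\mathit{loop}[o]$, $\mathit{Step}(a,o,b)$, $\mathit{Fin}(b,o)$.

Without $q_0[g]$, this query has bounded treewidth. So we can compute the set $\Gamma$ of values that $g$ takes in matches of the remainder. If all worlds of elements of $\Gamma$ are legal, we ask the oracle whether one of them satisfies $q_0$.

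Otherwise the world of some $e\in\Gamma$ satisfies some $v_i$, and then $q$ holds. To see this, take a match of the remainder with $g=e$ and keep its values on (Q3). Set $g_i=e$ and $g_j=u$ for $j\neq i$. Set $z_j=a$ for $j<i$ and $z_j=b$ for $j\ge i$. Finally set $g=o$. This extends to a match of $q$, which proves 1.

For 2, take new elements $a,b,u,o,e$. The world of $e$ is $\mathbf D$. The world of $o$ has one element and all possible tuples. The world of $u$ is the disjoint union of the canonical databases of the $v_i$. All other worlds are empty. Put
$$\mathit{Start}=\{a\},\qquad\mathit{Fin}=\{(a,e),(b,o)\},$$
$$\mathit{Step}=\{(a,u,a),(b,u,b),(a,e,b),(a,o,b)\}.$$
Only the world of $u$ satisfies a constraint. Hence every match sends all $g_i$ to $u$, all $z_i$ to $a$, and $g$ to $e$, so $\mathbf D\models q_0$. Conversely, these values extend to a match of $q$ if $\mathbf D\models q_0$.

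*Step 2: one binary relation.* Number the pairs $(P,i)$ of a relation and one of its positions by $j=1,\dots,J$. A *$j$-link* from $x$ to $y$ consists of a path $x,x',y',y$, a clique of size $J+3+j$ containing $x'$, and a clique of size $J+3-j$ containing $y'$. The two cliques are disjoint and avoid $x$ and $y$. As a query, a link includes inequalities between all its vertices.

Replace each atom $P(x_1,\dots,x_s)$ by a fresh variable with a $(P,i)$-link to $x_i$ for every $i$. In any database with one binary relation, these constant-size formulas define a structure over the previous schema. The new query holds exactly if the previous one holds in this structure. So 1 is preserved.

For 2, take a graph with a vertex for each element and each tuple, joined by fresh links. All its triangles lie in the cliques of these links. A match of a $j$-link must send its two cliques into different cliques of the graph, since together they have $2J+6$ vertices. The images are adjacent, so they belong to one $j'$-link. The sizes force $j'=j$, with both cliques filled completely. The ends are then mapped to the ends of that link. So the graph defines exactly the given relations.

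*Negation.* Add a binary relation $\mathit{Eq}$ and replace each inequality $x\ne y$ by $\neg\mathit{Eq}(x,y)$. Add constraints that detect failures of reflexivity, symmetry, transitivity and compatibility with the other relations. The quotient of a legal database by $\mathit{Eq}$ is legal for the original constraints and gives the same answer to $q_0$. Conversely, a legal database stays legal when $\mathit{Eq}$ is interpreted as equality. Every constraint now has a negated atom, so it fails in the world of $o$. Step 1 applies unchanged. ∎

## 5 Queries with Inequalities

It remains to control which fields exist. A *program* is a Turing machine that runs forever on the empty input and maintains a *flag*, which is on or off. Fix a universal machine with a single one-way infinite tape that simulates a given program $\pi$ and displays its current flag in cell $0$. *Time* refers to the steps of this machine. If the flag stays constant after a given step of $\pi$, one can compute a time after which the display stays constant.

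**Lemma 11.** *There is a constant $w$ such that from every program $\pi$ one can compute a test $\varphi_\pi$ of width at most $w$ with the following properties for all $t\geq1$.*

1. *If the flag is off from time $t$ on, then every $\varphi_\pi$-free marked field with $|S|^{28}\ge|F|$ has at most $t^{4t^4}$ elements.*
2. *If the flag is on from time $t$ on, then given $\pi$, $t$ and $n$, one can compute a $\varphi_\pi$-free marked field with $|S|^7\ge|F|\ge n$. This takes time $f(\pi,t)n^c$, where $f$ is computable and $c$ is an absolute constant.*

*Proof.* We store a run of $\pi$ on the fixed field $K=\{x\mid\sigma x=x\}$. The set $S$ will prevent $F$ from being large unless the run is long.

Let $d=[F:K]$, and let $|K|=p^a$ with $p$ prime. Write $\operatorname{Tr}=\sum_{j<d}\sigma^j$ for the trace to $K$. By the additive form of Hilbert's Theorem 90, its kernel is $\{\sigma z-z\mid z\in F\}$.

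Name the twelve constants $\theta,\omega,s,e_0,\dots,e_3,c_1,\dots,c_5$. Number the possible contents of a tape cell, including the state if the head is on it. Fix $p_0\ge2^{84}$ larger than these numbers.

*The axioms.* The first three axioms are as follows.

- (A1) The elements $1,2,\dots,p_0$ are nonzero, $\sigma\theta\neq\theta$, and $\sigma s=s$.
- (A2) For distinct $x,y\in S$ there is no $z$ with $(x-y)^2=\sigma z-z$.
- (A3) For $x\in K$ there is no $z$ with $\omega=(\theta-x)(\sigma z-z)$.

By (A1) and (A3), each $c_i$ defines a total function $T_i\colon K\to K$ by
$$T_i(x)=\frac{\operatorname{Tr}\bigl(c_i/(\theta-x)\bigr)}{\operatorname{Tr}\bigl(\omega/(\theta-x)\bigr)}.$$
For $x,y\in K$ we have
$$T_i(x)=y\iff\exists z\;\; c_i-y\omega=(\theta-x)(\sigma z-z).\tag{1}$$

Put $I=\{x\in K\mid T_4(x)=0\}$ and $C(i,j)=T_5(i+(s+1)j)$. Let $0,\dots,b$ be the non-blank cells of the initial configuration on input $\pi$. The remaining axioms are as follows.

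- (A4) For $x\in K$, the value $T_1(T_2(x))\,T_3(x)$ is $0$ if $x=0$, and $1$ otherwise.
- (A5) We have $0\in I$ and $s+1\notin I$. If $x\in I\setminus\{s\}$, then $x+1\in I$. If $x\in I\setminus\{0\}$, then $x-1\in I$.
- (A6) We have $e_0,\dots,e_3\in I$ and $1+e_0+e_1s+e_2s^2+e_3s^3=0$.
- (A7) The elements $0,\dots,b$ lie in $I$, and $C(0,0),\dots,C(b,0)$ are the initial contents of these cells. For all other $i\in I$, the value $C(i,0)$ is the blank.
- (A8) For $i,j\in I\setminus\{s\}$, the value $C(i,j+1)$ results from $C(i-1,j)$, $C(i,j)$ and $C(i+1,j)$ by the transition rule of the universal machine. The first of the three is omitted if $i=0$.
- (A9) In $C(0,s)$ the flag is on.

Let $\varphi_\pi$ state that some axiom fails. Using (1) to name the values of the $T_i$, this is a test. Only (A7) depends on $\pi$. Its numerals can be built by repeatedly adding $1$ while reusing variable names, so the width is bounded.

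*Proof of 1.* Suppose that the axioms hold and $|S|^{28}\geq|F|$. Consider the matrix over $K$ with entries
$$\operatorname{Tr}((x-y)^2)=\operatorname{Tr}(x^2)-2\operatorname{Tr}(xy)+\operatorname{Tr}(y^2),\qquad x,y\in S.$$
Its rank is at most $d+2$. By (A2), its zeros are exactly the diagonal entries.

The rank of its entrywise $(p-1)$-th power is at most the number of monomials of degree $p-1$ in $d+2$ variables, which is $\binom{d+p}{p-1}\le2^{d+p}$. Entrywise $p$-th powers preserve rank, and rank is submultiplicative under entrywise products. Since $|K|-1=(p-1)(1+p+\dots+p^{a-1})$, the entrywise $(|K|-1)$-th power has rank at most $2^{(d+p)a}$. This power is the all-ones matrix minus the identity, whose rank is at least $|S|-1$. Thus
$$p^{ad/28}\le|S|\le2^{(d+p+1)a}.$$
By (A1), $p>2^{84}$. Hence $3d<d+p+1$, and so $d<p$.

Next we show that $K$ is the prime field. Multiply the numerator and denominator of $T_i(x)$ by $\prod_{j<d}(\sigma^j\theta-x)$. This expresses $T_i$ as a quotient of polynomials of degree at most $d-1$ whose denominator has no zero in $K$. Therefore $T_1(T_2(x))T_3(x)=P(x)/Q(x)$ on $K$, where $P$ and $Q$ have degree at most $d(d-1)$ and $Q$ has no zero in $K$. By (A4), $P-Q$ vanishes on $K\setminus\{0\}$ but not at $0$. So $|K|\le d(d-1)+1<p^2$. We conclude that $K=\mathbb F_p$ and $|F|\le p^p$.

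View the elements of $K$ as the integers $0,\dots,p-1$. By (A5), $I=\{0,\dots,s\}$ and $s+1<p$. By (A6), $p$ divides a positive integer that is at most $(s+1)^4$.

By (A7), (A8) and induction on $j$, the value $C(i,j)$ is the content of cell $i$ at time $j$ whenever $i+j\le s$. By (A9), the flag is on at time $s$. Thus $s<t$ and $p\le t^4$, which proves 1.

*Proof of 2.* Let $d\ge d_0$, where $d_0$ is sufficiently large and computable from $\pi$ and $t$. By Bertrand's postulate, choose a prime $p$ with $d^{3/2}\le p\le2d^{3/2}$. Let $F=\mathbb F_{p^d}=\mathbb F_p(\theta)$ and $\sigma x=x^p$.

Let $\chi$ be the minimal polynomial of $\theta$, and put $\omega=1/\chi'(\theta)$. For $P\in\mathbb F_p[X]$ of degree less than $d$, the partial fraction expansion gives
$$\operatorname{Tr}\left(\frac{P(\theta)\omega}{\theta-x}\right)=-\frac{P(x)}{\chi(x)}\qquad(x\in\mathbb F_p).$$
So (A3) holds, and the choice $c_i=P(\theta)\omega$ makes $T_i=P$. We may thus prescribe each $T_i$ as any polynomial of degree less than $d$.

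Let $u=\lceil\sqrt p\rceil$, and write $p-1=uv+v'$ with $0\le v'<u$. Then $T_1=X^v$, $T_2=X^u$ and $T_3=X^{v'}$ satisfy (A4).

Let $s=\lceil p^{1/4}\rceil$, and let $e_0,\dots,e_3$ be the digits of $p-1$ in base $s$. Put $T_4=\prod_{i=0}^s(X-i)$. Choose $T_5$ by interpolation so that $C(i,j)$ is the content of cell $i$ at time $j$ for all $0\le i,j\le s$. All five degrees are $O(\sqrt p)=O(d^{3/4})$, and hence less than $d$. For large $d_0$ we also have $p>p_0$ and $s\ge\max(t,b)$. So (A1) and (A5)–(A9) hold.

The form $\operatorname{Tr}(xy)$ is nondegenerate. Every nondegenerate quadratic space of dimension at least two over $\mathbb F_p$ contains a vector of norm $1$. We can therefore greedily choose orthonormal elements $\beta_1,\dots,\beta_{d-1}$ of $F$. Put
$$S=\Bigl\{\sum_i x_i\beta_i\;\Big|\;x_i\in\mathbb Z,\ 0\le x_i\le d^{1/4}\Bigr\}.$$
For distinct $x,y\in S$, the trace of $(x-y)^2$ is the residue of $\sum_i(x_i-y_i)^2$. This integer lies strictly between $0$ and $p$, which proves (A2). For large $d$,
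$$|S|^7\ge d^{7(d-1)/4}\ge(2d^{3/2})^d\ge|F|.$$

Finally, take the least $d\ge d_0$ with $d^d\ge n$. Then $n\le|F|\le d^{2d}\le\max(n^4,d_0^{2d_0})$. The field and the elements $\beta_i$ can be found by exhaustive search, so the construction takes time $|F|^{O(1)}$. ∎

Applying Lemmas 9 and 10 to $\varphi_\pi$ gives queries whose complexity follows the flag of $\pi$.

**Theorem 12.** *From a program $\pi$ and an integer $k\ge2$ one can compute a query $q_{\pi,k}$ of size at least $k$ with the following properties. There are a constant $c$ and a computable function $f$ such that, given $\pi$, $k$ and $t$:*

1. *If the flag is off from time $t$ on, then $\mathbf D\models q_{\pi,k}$ can be decided in time $f(\pi,k,t)|\mathbf D|^c$.*
2. *If the flag is on from time $t$ on, then from a graph $H$ one can compute in time $f(\pi,k,t)|H|^c$ a database that satisfies $q_{\pi,k}$ if and only if $H$ has a $k$-clique.*

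*The queries can be chosen as $\mathrm{CQ}^{\ne}$s over one binary relation, with simple graphs as the databases in 2. They can also be chosen as $\mathrm{CQ}^{\neg}$s over a fixed schema.*

Our two main results follow from this theorem alone. They therefore hold for both kinds of queries.

**Theorem 13 (No dichotomy).** *Assume $\mathrm{FPT}\neq\mathrm W[1]$. There is a decidable class $\mathcal Q$ of $\mathrm{CQ}^{\ne}$s over one binary relation such that p-Eval($\mathcal Q$) is neither in FPT nor W[1]-hard, even under FPT-Turing reductions.*

*More generally, let $\Pi_1,\dots,\Pi_n$ be decidable parameterized problems outside FPT. Then $\mathcal Q$ can be chosen so that p-Eval($\mathcal Q$) is not in FPT and no $\Pi_i$ has an FPT-Turing reduction to it. The same holds for $\mathrm{CQ}^{\neg}$s over a fixed schema.*

*Proof.* The first statement is the case $\Pi_1=$ p-Clique. We define a computable sequence of programs $\pi_k$ and put $\mathcal Q=\{q_{\pi_k,k}\mid k\ge2\}$. This class is decidable because $|q_{\pi_k,k}|\ge k$. By the recursion theorem, the programs may refer to the map $k\mapsto\pi_k$. They can thus decide p-Eval($\mathcal Q$) by brute force.

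Enumerate all *candidates*. A candidate consists of an algorithm, a partial computable function $f$, an exponent, and a type $i\in\{0,\dots,n\}$. A candidate of type $0$ claims to decide p-Eval($\mathcal Q$) within the stated FPT bound. A candidate of type $i\ge1$ claims to be an FPT-Turing reduction from $\Pi_i$ to p-Eval($\mathcal Q$) within the stated bounds.

A candidate is *refuted* by an input if $f$ is defined on its parameter and the algorithm exceeds a bound or gives a wrong answer. Refutations can be enumerated, and we fix one such enumeration. A candidate is *correct* if its function is total and it is never refuted. We must ensure that no candidate is correct.

The program $\pi_k$ works in stages. At stage $j$ it selects the least $e\le k$ such that

- candidate $e$ is not refuted within $j$ steps of the enumeration, and
- its function $f_e$ halts within $j$ steps on each of $0,\dots,k$.

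It sets the flag on if such an $e$ exists and has type $0$, and off otherwise.

Suppose that $e$ is the least correct candidate. Each earlier candidate is either refuted or has a function that is not total. So there are constants $j_0$ and $k_0\ge\max(e,2)$ such that no earlier candidate is selected when $j\ge j_0$ and $k\ge k_0$. For $k\ge k_0$, the program $\pi_k$ then selects $e$ at every stage $j\ge j_0$ by which $f_e(0),\dots,f_e(k)$ have been computed. Since $f_e$ is total, the flag of $\pi_k$ is constant from a time $t(k)$ on, where $t$ is computable.

If $e$ has type $0$, the flag stays on. Theorem 12(2) then reduces p-Clique to p-Eval($\mathcal Q$), with cliques of size less than $k_0$ found directly. Since $e$ is correct, p-Clique is in FPT, a contradiction.

If $e$ has type $i\ge1$, the flag stays off. Theorem 12(1) then puts p-Eval($\mathcal Q$) in FPT, with the finitely many remaining queries evaluated directly. Since $e$ is correct, $\Pi_i$ is in FPT, again a contradiction. ∎

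In particular, if FPT ≠ W[1], the problems p-Eval($\mathcal Q$) fall into infinitely many degrees under FPT-Turing reductions. Otherwise we could take one representative of each intractable degree as $\Pi_1,\dots,\Pi_n$. So there is no trichotomy or other finite classification either.

A width measure might still separate the tractable classes from all others. The next theorem excludes this unless FPT = W[1].

**Theorem 14 (No computable criterion).** *Let $\operatorname{wd}$ be any computable function from queries to natural numbers. There is a decidable class $\mathcal Q$ of $\mathrm{CQ}^{\ne}$s over one binary relation such that either*

1. *$\operatorname{wd}$ is unbounded on $\mathcal Q$ and p-Eval($\mathcal Q$) is in FPT, or*
2. *$\operatorname{wd}$ is bounded on $\mathcal Q$ and p-Eval($\mathcal Q$) is W[1]-hard.*

*The same holds for $\mathrm{CQ}^{\neg}$s over a fixed schema.*

*Proof.* Let $Y$ and $Z$ be the sets of Turing machines that halt on the empty input by accepting and by rejecting, respectively. Both are recursively enumerable, and no decidable set contains $Z$ and avoids $Y$. For a machine $M$, let $\pi_M$ keep its flag off unless $M$ accepts, and then switch it on forever.

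Suppose that $\operatorname{wd}$ is unbounded on $\{q_{\pi_M,k}\mid M\in Z,\ k\ge2\}$. Enumerate a sequence of these queries in which both size and $\operatorname{wd}$ strictly increase. Its members form a decidable class, and $M$ and $k$ can be recovered from a member by repeating the enumeration. Theorem 12(1) gives case 1.

Otherwise $\operatorname{wd}$ is at most some $b$ on these queries. For each $k$, the decidable set $\{M\mid \operatorname{wd}(q_{\pi_M,k})\le b\}$ contains $Z$ and therefore meets $Y$. By search we find a machine $M_k\in Y$ in this set, together with a time from which its flag is on. The queries $q_{\pi_{M_k},k}$ form a decidable class, and Theorem 12(2) gives case 2. ∎

## 6 Consequences for SPARQL and Conclusion

A binary relation can be stored as the RDF triples with one fixed predicate. A $\mathrm{CQ}^{\ne}$ over it is then a basic graph pattern with a filter that is a conjunction of inequalities between RDF terms. Theorems 13 and 14 thus apply to SPARQL ASK queries that use only AND and FILTER. In the terminology of [16], these are pattern trees with a single node.

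Forbidding projection does not help once OPTIONAL is present. Let $P_q$ be the filtered pattern for $q$, and let $x$ be a new variable. The pattern
$$(x,\mathit{mark},x)\ \mathsf{OPTIONAL}\ P_q$$
is well-designed. A mapping defined only on $x$ is an answer exactly if it matches the first triple and $q$ is false. Every other mapping can be checked in polynomial time. Evaluating these patterns is therefore equivalent to evaluating $q$ under FPT-Turing reductions. So the characterizations of [16] and [18] have no extension to inequality filters, unless FPT = W[1].

The results can also be stated without queries. Given a $\mathrm{CQ}^{\ne}$ $q$ over graphs, consider all simple graphs obtained from it by identifying variables without violating an inequality. A simple graph satisfies $q$ exactly if it contains one of them as a subgraph. Hence Theorem 12, and with it Theorems 13 and 14, holds for the following problem: given a finite set of pattern graphs and a host graph, does the host contain one of the patterns?

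Our construction does not cover the case of a single pattern with all vertices distinct, which is the subject of the embedding conjecture of [12]. The reason is that Lemma 10 collapses $q_0$ to one element. We also use an unbounded number of inequalities, whereas Grohe's dichotomy holds when there are none. It would be interesting to know whether a constant number, or even one, already destroys it.
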